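\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[Power sums go beyond Behrend's construction]{Power sums go beyond Behrend's construction in the local properties problem for difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g(n,k,\ell)$ be the fewest differences that $n$ real numbers can have if every $k$ of them have at least $\ell$ differences. The known examples with close to $n$ differences come from random sampling or from Behrend's sphere. We introduce a third construction. By a $2$-adic argument, we show that a common level set of the first $O_D(\log d)$ power sums in $\ZZ^d$ has only $O_D(\log^{D-1} d)$ points on any $D$-dimensional affine subspace. For fixed $D$, this is exponentially better than what the deletion method gives at the same density.

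We deduce that the threshold for $g(n,k,\ell)=\Omega(n^{1+\eps})$ is at least $\eps\exp((\log 1/\eps)^{2/3-o(1)})k^2$. We also show that every $k$-point pattern in $\ZZ^D$, with $D \geq 2$ fixed and $k$ large, is avoided by a subset of $\{1,\ldots,N\}$ of size $N^{1-\exp(-\Omega(k^{1/(D-1)}))}$. This includes patterns lying on a sphere, to which Behrend's method does not apply and for which deletion gives $N^{1-D/(k-1)}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on local properties problems}

A local properties problem asks how much repetition a large object can contain when its small parts contain little. For edge-colorings of complete graphs, such questions were studied systematically by Erd\H{o}s and Gy\'arf\'as \cite{EG97}. For distances in the plane they go back to Erd\H{o}s \cite{Erd86}; see \cite{Tao24} for a recent construction.

We consider the arithmetic version, due to Pohoata and Sheffer \cite{PS19}. A set of reals has the \emph{$(k,\ell)$-local property} if any $k$ of its elements determine at least $\ell$ distinct positive differences. Among $n$-element sets with this property, let $g(n,k,\ell)$ be the smallest possible number of positive differences. The parameters $k$ and $\ell$ are fixed while $n\to\infty$, and $\ell$ need not be an integer. The \emph{threshold for $\Omega(n^c)$} is the least integer $\ell$ with $g(n,k,\ell)=\Omega(n^c)$.

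\subsection{Previous work}

Exponents near $2$ are comparatively well understood. For even $k$, Das showed that the threshold for $\Omega(n^2)$ is $k^2/4+1$ \cite{Das23}, and that just below it the exponent drops by at least an absolute constant \cite{Das25}.

Much less is known for exponents near $1$. The bounds in \cite{Das23} show that for small $\eps$ and large $k$, the threshold for $\Omega(n^{1+\eps})$ lies between constant multiples of
\begin{equation}\label{eqn:known}
\eps^2k^2 \qquad\text{and}\qquad \eps^{2-\log_2 3}k^2.
\end{equation}
The first quantity comes from a random construction, and the second from finding affine cubes.

There are also results for smaller $\ell$. Fish, Pohoata, and Sheffer \cite{FPS20} used Behrend's progression-free sets \cite{Beh46} to prove $g(n,k,\ell)=n^{1+o(1)}$ for $\ell$ up to roughly $k(\log k)^{1/4}$. Li \cite{Li22} showed that the exponent exceeds $1$ at $\ell=(k^{\log_2 3}+1)/2$ when $k\geq 8$ is a power of $2$. Between these values, the random constructions of \cite{Li22, Das23} give exponents that exceed $1$ by at least $1/k$.

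These upper bounds meet a familiar obstacle. A set with few differences satisfies many linear equations, so we would like dense sets of integers that avoid given linear patterns. Behrend's method handles a pattern when it has no nonconstant affine image on a sphere. Ruzsa \cite{Ruz93} raised the problem of what happens for other equations, and Shapira \cite{Sha06} studied Behrend-type constructions for systems. There has been recent progress on particular small patterns. Hametner and Solymosi \cite{HS26} treated $x+3y=2z+2w$, and Vajpeyi \cite{Vaj26} obtained exponents $2/3$ and $3/4$ for certain five- and six-point patterns on ellipses. For a general spherical pattern of $k$ points in dimension $D$, the best bound we know of has the form $N^{1-O(D/k)}$, as given by the deletion method.

\subsection{Our question and results}

Behrend's sphere is useful because it has at most two points on each line. We ask whether a set of similar density can have few points on each plane, or on each affine subspace of dimension $D$.

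Call a subset of $\RR^d$ \emph{$(D,c)$-evasive} if each affine subspace of dimension at most $D$ contains at most $c$ of its points. Evasive subsets of grids were studied by Brass and Knauer \cite{BK03} and by Sudakov and Tomon \cite{ST24}. In a grid with $N$ points and large enough dimension, the deletion method produces $(D,c)$-evasive sets of size $N^{1-\eps}$ with $c=O(D/\eps)$. Our main theorem replaces $1/\eps$ with a power of $\log(1/\eps)$.

\begin{theorem}\label{thm:main}
Let $D$ and $d$ be positive integers, and put
\begin{equation}\label{eqn:delta}
r=\lceil\log_2(d+1)\rceil \qquad\text{and}\qquad \Delta=2^{D+1}Dr.
\end{equation}
For any integers $c_1,\ldots,c_\Delta$, the set
\[
\{x\in\ZZ^d : x_1^j+\cdots+x_d^j=c_j \text{ for all } 1\leq j\leq\Delta\}
\]
is $(D,2\Delta^{D-1})$-evasive. Consequently, for every $L\geq 1$ the grid $\{0,\ldots,L-1\}^d$ has a $(D,2\Delta^{D-1})$-evasive subset of size at least $d^{-\Delta}L^{d-\Delta^2}$.
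\end{theorem}

For instance, when $L$ is large, the grid has a subset of size $L^{d-O(\log^2 d)}$ with $O(\log d)$ points on each plane. At this size, deletion only gives a bound of order $d/\log^2 d$.

We use Theorem \ref{thm:main} to improve the lower end of \eqref{eqn:known}.

\begin{theorem}\label{thm:quadratic}
Fix $\delta>0$. If $\eps>0$ is small enough in terms of $\delta$, and $k$ is large enough in terms of $\eps$, then
\[
g\Bigl(n,\,k,\,\eps\exp\bigl((\log 1/\eps)^{2/3-\delta}\bigr)k^2\Bigr)=o(n^{1+\eps}).
\]
\end{theorem}

For smaller $\ell$, we obtain an exponent that approaches $1$ faster than any power of $1/k$.

\begin{theorem}\label{thm:small}
Fix $\delta>0$. For all sufficiently large $k$,
\[
g\Bigl(n,\,k,\,k\exp\bigl((\log k)^{2/3-\delta}\bigr)\Bigr)=O(n^{1+\eps}),
\qquad\text{where }\eps=\exp\bigl(-\exp((\log k)^{1/3})\bigr).
\]
\end{theorem}

The point of the exponent $2/3$ is that it exceeds $1/2$. Behrend's own examples are $k$-point subsets of spheres with only $k\exp(O(\sqrt{\log k}))$ differences, so lying on a sphere cannot by itself force the local property in Theorem \ref{thm:small}.

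Theorem \ref{thm:main} also transfers to the integers. A \emph{$D$-dimensional progression of side $H$} is a set $\{a+b_1h_1+\cdots+b_Dh_D : b_i\in\ZZ,\ 0\leq b_i<H\}$ with $a,h_1,\ldots,h_D\in\ZZ$.

\begin{theorem}\label{thm:integers}
Fix $D\geq 2$.
\begin{enumerate}
\item For fixed $H$ and $0<\eps<1/2$ and all large $N$, there is a set $A\subseteq\{1,\ldots,N\}$ of size at least $N^{1-\eps}$ with $O_D(\log^{D-1}(1/\eps))$ elements in each $D$-dimensional progression of side $H$.
\item For all large $N$, there is a set $A\subseteq\{1,\ldots,N\}$ of size at least $N\exp(-O_D(\sqrt{\log N}(\log\log N)^2))$ with $O_D((\log\log N)^{D-1})$ elements in each $D$-dimensional progression of side $\lceil\log N\rceil$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:systems}
For each $D\geq 2$ there is $c_D>0$ such that the following holds for all large $k$. Consider any homogeneous translation-invariant system of linear equations over $\ZZ$ in $k$ variables whose solution space has dimension $D+1$. For all large $N$, some subset of $\{1,\ldots,N\}$ of size at least
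\[
N^{1-\exp(-c_Dk^{1/(D-1)})}
\]
contains no solution with distinct entries.
\end{corollary}

Deletion gives $N^{1-D/(k-1)}$ here. Thus for the pattern formed by $k$ lattice points on a circle, the loss in the exponent falls from $2/(k-1)$ to $e^{-\Omega(k)}$. Vajpeyi \cite{Vaj26} showed that level sets of symmetric invariants of bounded degree cannot give $N^{1-o(1)}$ for such patterns. There is no conflict, since our degree grows with the dimension. What we show is that logarithmic growth is enough.

These results do not close the gap in \eqref{eqn:known}. They also do not decide whether $c$ can be taken independent of $\eps$ for $D\geq 2$, as it can for $D=1$.

\subsection{Overview}

If a level set of the power sums has many points on a rational affine subspace, then by B\'ezout's theorem the corresponding complex intersection contains a curve. A point at infinity of this curve gives complex numbers $u_1,\ldots,u_d$, not all zero, whose first $\Delta$ power sums vanish. On a line, these numbers can be taken real, so the second power sum already gives a contradiction. This is Behrend's argument. In general, we only know that they span a space of dimension at most $D$ over $\QQ$.

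We replace positivity with divisibility. In a $2$-adic metric, the $u_a$ fall into at most $2^D$ clusters. A polynomial of low degree approximates the indicator function of one cluster very accurately. Summing this polynomial over the $u_a$ shows that the size of the cluster is divisible by $2^r>d$, which is impossible.

The idea that vanishing power sums force such divisibility is due to Arkhipov and Karatsuba \cite{AK81}, who used it in their counterexamples to Artin's conjecture on $p$-adic forms; see also \cite{Bro84, LM83}. We need a version that holds in an arbitrary extension field, with bounds depending only on $D$. The use of B\'ezout's theorem to obtain evasive sets follows Dvir and Lovett \cite{DL12}.

Section \ref{sec:setup} reduces Theorems \ref{thm:quadratic} and \ref{thm:small} to three lemmas. Section \ref{sec:power} proves Theorem \ref{thm:main} and can be read on its own. The three lemmas are proved in Sections \ref{sec:expansion}--\ref{sec:sparse}. The only deep input is Raghavan's version of Freiman's theorem \cite{Rag25}, which is used in Section \ref{sec:expansion}. Section \ref{sec:integers} proves Theorem \ref{thm:integers} and Corollary \ref{cor:systems} directly from Theorem \ref{thm:main}.

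\section{Setup}\label{sec:setup}

\subsection{Conventions}

Logarithms are natural unless a base is shown. A \emph{$j$-flat} is an affine subspace of dimension $j$. We write $G_L^d=\{0,\ldots,L-1\}^d$ and $X-Y=\{x-y:x\in X,\ y\in Y\}$. So a nonempty finite set $X\subseteq\RR$ has $(\abs{X-X}-1)/2$ positive differences.

We use two standard inequalities for finite nonempty subsets of an abelian group (see \cite{TV06}). By the Pl\"unnecke--Ruzsa inequality, $\abs{X-X}\leq K\abs X$ implies $\abs{X+X}\leq K^2\abs X$. By Ruzsa's triangle inequality,
\begin{equation}\label{eqn:triangle}
\abs Y\,\abs{X-X}\leq\abs{X-Y}^2.
\end{equation}

All our examples are built in grids, which is enough for the following reason.

\begin{claim}\label{claim:transfer}
Fix $d$, $k$, $\ell$, and $0<\theta<1$. Suppose that for all large $L$ there is a set $A\subseteq G_L^d$ with $\abs A\geq L^{d(1-\theta)}$ in which every $k$-element subset $B$ satisfies $\abs{B-B}\geq 2\ell+1$. Then $g(n,k,\ell)=O(n^{1/(1-\theta)})$.
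\end{claim}

\begin{proof}
Take $L=\lceil n^{1/(d(1-\theta))}\rceil$, keep $n$ points of $A$, and apply an injective homomorphism $\ZZ^d\to\RR$. The image has the $(k,\ell)$-local property and at most $(2L)^d$ differences.
\end{proof}

\subsection{Models and sparse sets}

Let $B=\{b_1,\ldots,b_k\}\subseteq\ZZ^d$ be a $k$-element set, and let $e_1,\ldots,e_k$ be the standard basis of $\RR^k$. Let $U$ be the span of all vectors $e_i+e_j-e_{i'}-e_{j'}$ for which $b_i+b_j=b_{i'}+b_{j'}$. The \emph{model} of $B$ is the set of images of $e_1,\ldots,e_k$ in $\RR^k/U$. (The subspace $U$ is the $k$-configuration of \cite{Das25}.)

There is a linear map $\RR^k/U\to\RR^d$ sending the image of $e_i$ to $b_i$. Hence the model has $k$ distinct points, and they satisfy exactly the same equations $x+y=z+w$ as the points of $B$. In particular, corresponding subsets of $B$ and its model have difference sets of equal size.

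We call a finite subset of a real vector space \emph{$\eta$-sparse} if for each $j\geq 0$, it has at most $(j+1)/\eta$ points on any $j$-flat.

\subsection{The three lemmas}

The first lemma is the one that depends on Theorem \ref{thm:main}.

\begin{lemma}\label{lem:expansion}
Fix $0<\delta<1/2$, let $s$ be a sufficiently large real number, and put
\[
K=\exp\bigl((\log s)^{2/3-\delta}\bigr)\qquad\text{and}\qquad\theta=\exp\bigl(-2\exp((\log s)^{1/3})\bigr).
\]
There is $d$ such that for all large $L$, some $S\subseteq G_L^d$ with $\abs S\geq L^{d(1-\theta)}$ has the following property: every $X\subseteq S$ with $\abs X\geq s$ satisfies $\abs{X-X}\geq K\abs X$.
\end{lemma}

\begin{lemma}\label{lem:random}
Fix $k$ and $0<\eta<1$. Every finite $S\subseteq\ZZ^d$ has a subset $A$ of size at least $\abs S^{1-\eta}-O_k(1)$ in which every $k$-element subset has an $\eta$-sparse model.
\end{lemma}

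\begin{lemma}\label{lem:sparse}
Let $0<\eta<1/2$ and $s,K\geq 1$, and let $k$ be large enough in terms of $\eta$. Let $B$ be an $\eta$-sparse set of $k$ points in which every subset $X$ of size at least $s$ satisfies $\abs{X-X}\geq K\abs X$. Then
\[
\abs{B-B}\geq\frac{\min\{1/s,\ \eta\sqrt K\}}{10^4(\log_2(8/\eta))^2}\,k^2.
\]
\end{lemma}

We now deduce the two theorems on $g$. In both we may assume $\delta<1/2$.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Apply Lemma \ref{lem:expansion} with $s=k$ and with $\delta/2$ in place of $\delta$. For large $k$, the resulting bound $Kk$ exceeds $2\ell+1$, where $\ell=k\exp((\log k)^{2/3-\delta})$. Also $1/(1-\theta)\leq 1+\sqrt\theta=1+\eps$. Now apply Claim \ref{claim:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quadratic}]
Put $\eta=\eps/3$ and $s=\eta^{-1/2}$. Apply Lemma \ref{lem:expansion} with $\delta/2$ in place of $\delta$ to get $S$. For small $\eps$ we have $\theta\leq\eta$, so for large $L$, Lemma \ref{lem:random} gives $A\subseteq S$ with
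\[
\abs A\geq L^{d(1-\eta)^2}-O_k(1)\geq L^{d(1-2\eta)}.
\]
The model of each $k$-element set $B\subseteq A$ satisfies the hypotheses of Lemma \ref{lem:sparse}, with $\log K=(\frac12\log(1/\eta))^{2/3-\delta/2}$. When $\eps$ is small, the minimum in that lemma is $\eta\sqrt K$, and we get
\[
\abs{B-B}\geq 3\eps\exp\bigl((\log 1/\eps)^{2/3-\delta}\bigr)k^2.
\]
Since $1/(1-2\eta)<1+\eps$ for $\eps<1/2$, Claim \ref{claim:transfer} finishes the proof.
\end{proof}

\section{The power-sum construction}\label{sec:power}

Throughout this section, $r$ and $\Delta$ are as in \eqref{eqn:delta}, so that $d<2^r$. We write $p_j(x)=x_1^j+\cdots+x_d^j$.

\subsection{Vanishing power sums}

\begin{lemma}\label{lem:key}
Suppose that $u\in\CC^d$ is nonzero and that its coordinates span a $\QQ$-vector space of dimension at most $D$. Then $p_j(u)\neq 0$ for some $1\leq j\leq\Delta$.
\end{lemma}

Extend the $2$-adic valuation of $\QQ$ to a real-valued valuation $v$ on the field $F=\QQ(u_1,\ldots,u_d)$, with $v(2)=1$ and $v(0)=\infty$. (Use the Gauss valuation on a transcendence basis, and then extend through a finite extension.) Neither the hypothesis nor the conclusion of the lemma changes if we permute or rescale the coordinates. So after dividing by a coordinate of least valuation, we may assume that $v(u_1)=0$ and $v(u_a)\geq 0$ for all $a$.

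Let $V$ be the $\QQ$-span of the coordinates. For real $\tau$, let $V_\tau=\{x\in V:v(x)\geq\tau\}$, which is an additive group. The clusters mentioned in the overview are the cosets of the following subgroup.

\begin{claim}\label{claim:clusters}
There are $\tau\geq 0$ and a subgroup $W\subseteq V_0$ of index at most $2^D$ such that $v\geq\tau+1/D$ on $W$ and $v\leq\tau$ on $V_0\setminus W$.
\end{claim}

\begin{proof}
We have $V_1=2V_0$. Any $D+1$ elements of $V_0$ satisfy a linear relation with coprime integer coefficients, and this relation stays nontrivial modulo $2$. So $V_0/V_1$ has dimension at most $D$ over $\FF_2$.

Distinct values $\tau\in[0,1)$ taken by $v$ on $V$ give distinct nonzero subspaces $V_\tau/V_1$, and these subspaces form a chain. So we can list these values as $0=\tau_1<\cdots<\tau_t$ with $t\leq D$. Put $\tau_{t+1}=1$, and choose $i$ with $\tau_{i+1}-\tau_i\geq 1/D$. Then $\tau=\tau_i$ and $W=V_{\tau_{i+1}}$ work, since $W\supseteq V_1$.
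\end{proof}

Note that $u_1\notin W$. Let $\chi\colon V_0\to\{0,1\}$ be the indicator function of $u_1+W$.

\begin{claim}\label{claim:approx}
There is a polynomial $f\in F[X]$ of degree less than $2^D$ such that $f(0)=0$ and $v(f(x)-\chi(x))\geq 1/D$ for all $x\in V_0$.
\end{claim}

\begin{proof}
Choose representatives $w_1=u_1$, $w_2=0$, $w_3,\ldots,w_T$ for the cosets of $W$ in $V_0$, and set
\[
f(X)=\prod_{j=2}^T\frac{X-w_j}{w_1-w_j}.
\]
Then $\deg f=T-1<2^D$ and $f(0)=0$.

Suppose first that $x\in w_1+W$. Each factor of $f(x)$ equals $1+(x-w_1)/(w_1-w_j)$, and the second term has valuation at least $1/D$ by Claim \ref{claim:clusters}. Hence $v(f(x)-1)\geq 1/D$.

Now suppose that $x\in w_i+W$ with $i\geq 2$. By Claim \ref{claim:clusters}, $v$ is constant on each coset other than $W$. Let $\Sigma$ be the sum of these $T-1$ constants. The elements $w_1-w_j$ with $j\neq 1$ represent each such coset once, and so do the elements $x-w_j$ with $j\neq i$. Therefore
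\[
\sum_{j\neq 1}v(w_1-w_j)=\Sigma=\sum_{j\neq i}v(x-w_j).
\]
It follows that $v(f(x))=v(x-w_i)-v(x-w_1)\geq(\tau+1/D)-\tau=1/D$.
\end{proof}

To improve this approximation we compose $f$ with a modulus-amplifying polynomial, a device familiar from circuit complexity \cite{BT94}.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Put $q=Dr$ and
\[
P(Y)=\sum_{i=q}^{2q-1}\binom{2q-1}{i}Y^i(1-Y)^{2q-1-i}.
\]
In $\ZZ[Y]$, the polynomial $P$ is divisible by $Y^q$, and by the binomial theorem $1-P$ is divisible by $(1-Y)^q$. So Claim \ref{claim:approx} gives
\begin{equation}\label{eqn:amplified}
v\bigl(P(f(x))-\chi(x)\bigr)\geq q/D=r\qquad\text{for all }x\in V_0.
\end{equation}

The polynomial $P\circ f$ has no constant term, and its degree is less than $2q\cdot 2^D=\Delta$. If $p_1(u),\ldots,p_\Delta(u)$ were all zero, we would therefore have $\sum_aP(f(u_a))=0$. By \eqref{eqn:amplified}, the integer $\sum_a\chi(u_a)$ would then be divisible by $2^r$. But $\chi(u_1)=1$, so this integer lies between $1$ and $d<2^r$.
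\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Consider the points of the level set that lie on a given flat of dimension at most $D$. We may assume there are at least two. Their affine span can be written as
\[
\{x_0+z_1h_1+\cdots+z_th_t : z\in\RR^t\},
\]
where $1\leq t\leq D$, $x_0\in\ZZ^d$, and $h_1,\ldots,h_t\in\ZZ^d$ are linearly independent. For $1\leq j\leq\Delta$, let
\[
f_j(z)=p_j(x_0+z_1h_1+\cdots+z_th_t)-c_j,
\]
and let $Z\subseteq\CC^t$ be the set of common zeros of these polynomials. It suffices to show that $\abs Z\leq 2\Delta^{t-1}$.

We first show that $Z$ is finite. An infinite complex algebraic set is unbounded. So if $Z$ is infinite, it contains a sequence $z^{(i)}$ with $\|z^{(i)}\|\to\infty$ such that $z^{(i)}/\|z^{(i)}\|$ converges to some $\zeta\neq 0$. Divide the equation $f_j(z^{(i)})=0$ by $\|z^{(i)}\|^j$ and pass to the limit. This shows that $u=\zeta_1h_1+\cdots+\zeta_th_t$ satisfies $p_j(u)=0$ for all $1\leq j\leq\Delta$. But $u$ is nonzero, and its coordinates lie in the $\QQ$-span of $\zeta_1,\ldots,\zeta_t$. This contradicts Lemma \ref{lem:key}.

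The polynomial $f_2$ has degree exactly $2$, so its zero set has dimension $t-1$. Since $Z$ is finite, no irreducible variety of positive dimension lies in the zero set of every $f_j$. Given finitely many such varieties, a generic linear combination of the $f_j$ therefore vanishes identically on none of them. Choosing $t-1$ such combinations in succession, we cut $\{f_2=0\}$ down to a finite set containing $Z$. By B\'ezout's theorem, this set has at most $2\Delta^{t-1}$ points.

Finally, $p_j$ takes at most $dL^j$ values on $G_L^d$. So some common level set of $p_1,\ldots,p_\Delta$ contains at least $L^d/\prod_{j\leq\Delta}(dL^j)\geq d^{-\Delta}L^{d-\Delta^2}$ points of the grid. \qed

\begin{remark}
The same level sets behave very differently over a finite field. The conditions for a line through a given point to stay inside the level set are homogeneous equations in its direction, with degrees summing to at most $\Delta^3$. By the Chevalley--Warning theorem, such a line exists whenever $d>\Delta^3$.
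\end{remark}

\section{From evasiveness to expansion}\label{sec:expansion}

Here we prove Lemma \ref{lem:expansion} by showing that a large set with few differences has many points on a flat of low dimension.

A \emph{convex progression of dimension $b$} in $\ZZ^d$ is a set $P=\varphi(Q\cap\ZZ^b)$, where $Q\subseteq\RR^b$ is a convex body symmetric about the origin and $\varphi\colon\ZZ^b\to\ZZ^d$ is a homomorphism. Call a finite nonempty set $X\subseteq\ZZ^d$ \emph{$\Lambda$-structured} if it is covered by at most $e^\Lambda$ translates of a convex progression of dimension at most $\Lambda$ and size at most $e^\Lambda\abs X$. We use the torsion-free case of the following result.

\begin{theorem}[Raghavan \cite{Rag25}]\label{thm:raghavan}
For every $\delta>0$ there is $C_\delta$ such that every finite nonempty $X\subseteq\ZZ^d$ with $\abs{X+X}\leq K\abs X$ is $C_\delta(\log 2K)^{1+\delta}$-structured.
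\end{theorem}

\begin{lemma}\label{lem:structured}
Let $X\subseteq\ZZ^d$ be $\Lambda$-structured and $(D,c)$-evasive. If $m$ is a positive integer with $m^D>64^\Lambda c$, then $\abs X\leq(9Dm)^\Lambda c$.
\end{lemma}

\begin{proof}
Let $P=\varphi(Q\cap\ZZ^b)$ be the convex progression for $X$, and write $P_\alpha=\varphi(\alpha Q\cap\ZZ^b)$. For $\alpha\geq\beta>0$, the set $P_\alpha$ is covered by at most $(2\alpha/\beta+1)^\Lambda$ translates of $P_\beta$. To see this, take a maximal subset of $\alpha Q\cap\ZZ^b$ whose nonzero differences lie outside $\beta Q$. The translates of $(\beta/2)Q$ by its points are disjoint and lie in $(\alpha+\beta/2)Q$, so comparing volumes bounds its size. Maximality gives the covering.

Suppose that $P_{1/(Dm)}$ contains linearly independent vectors $h_1,\ldots,h_D$. By convexity, the set
\[
Y=\{j_1h_1+\cdots+j_Dh_D : j_i\in\ZZ,\ 0\leq j_i<m\}
\]
is contained in $P$, and it has $m^D$ elements. Then $X+Y$ is covered by at most $e^\Lambda$ translates of $P_2$, so
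\[
\abs{X+Y}\leq e^\Lambda 5^\Lambda\abs P\leq(5e^2)^\Lambda\abs X\leq 64^\Lambda\abs X.
\]
On the other hand, each point has at most $c$ representations as $x+y$ with $x\in X$ and $y\in Y$, because the possible $x$ lie on a single $D$-flat. Thus $m^D\abs X\leq c\abs{X+Y}\leq 64^\Lambda c\abs X$, contrary to the choice of $m$.

So $P_{1/(Dm)}$ lies in a subspace of dimension less than $D$. Hence $X$ is covered by at most $e^\Lambda(2Dm+1)^\Lambda\leq(9Dm)^\Lambda$ translates of this subspace, and each contains at most $c$ points of $X$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:expansion}]
Write $\lambda=\log s$, and choose
\[
D=\lceil\lambda^{1/3}\rceil,\qquad r=\lceil 3\exp(\lambda^{1/3})\rceil,\qquad d=2^r-1,\qquad\Delta=2^{D+1}Dr.
\]
Then $\log\Delta=O(\lambda^{1/3})$. Since $3\log 2>2$, we have $\Delta^2/d<\theta$ for large $s$. So for large $L$, Theorem \ref{thm:main} provides a $(D,\Delta^D)$-evasive set $S\subseteq G_L^d$ with $\abs S\geq L^{d(1-\theta)}$.

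Let $X\subseteq S$ be nonempty with $\abs{X-X}<K\abs X$. We must show that $\abs X<s$. We have $\abs{X+X}\leq K^2\abs X$, and $(2/3-\delta)(1+\delta)<2/3-\delta/3$. So for large $s$, Theorem \ref{thm:raghavan} shows that $X$ is $\Lambda$-structured with $\Lambda=\lambda^{2/3-\delta/3}$.

Take $m=2^D\Delta$. For large $s$ we have $D^2>6\Lambda$, so $m^D>64^\Lambda\Delta^D$. Lemma \ref{lem:structured} now gives
\[
\log\abs X\leq\Lambda\log(9Dm)+D\log\Delta=O(\lambda^{1-\delta/3})+O(\lambda^{2/3}).
\]
For large $s$ this is less than $\lambda$, as required.
\end{proof}

\section{The random construction}\label{sec:random}

This step is an alteration argument of the kind used in \cite{Das23, Das25}.

\begin{proof}[Proof of Lemma \ref{lem:random}]
Only $O_k(1)$ subspaces $U\subseteq\RR^k$ can occur in the definition of a model. Consider a pair $(U,I)$, where $U$ is one of them and $I\subseteq\{1,\ldots,k\}$ is such that the images of the $e_i$ with $i\in I$ span a $j$-flat in $\RR^k/U$, with $\abs I>(j+1)/\eta$. Call a tuple $(b_i)_{i\in I}$ of distinct points of $S$ \emph{forbidden} for $(U,I)$ if it satisfies every affine relation that these images satisfy. Such a tuple is determined by $j+1$ of its entries, so there are at most $\abs S^{j+1}$ of them.

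Keep each point of $S$ independently with probability $\abs S^{-\eta}$. A forbidden tuple survives with probability $\abs S^{-\eta\abs I}\leq\abs S^{-(j+1)}$. Summing over all pairs $(U,I)$, we expect $O_k(1)$ forbidden tuples to survive. Delete a point from each of them. For some outcome, the remaining set $A$ has at least $\abs S^{1-\eta}-O_k(1)$ points.

Each $k$-element set is a linear image of its model. So if some $k$-element subset of $A$ had a model that was not $\eta$-sparse, then $A$ would contain a forbidden tuple.
\end{proof}

\section{Differences in sparse sets}\label{sec:sparse}

To prove Lemma \ref{lem:sparse}, we pass to a quotient in which no difference is very popular. Sparsity then forces the image to have quadratically many differences, and the fibers contribute the remaining factor.

\subsection{Sets with no popular difference}

\begin{lemma}\label{lem:sidon}
For every $0<\alpha<1$ there is $\gamma>0$ with the following property. Let $E$ be a set of $m$ points in a real vector space. Suppose that each nonzero vector is a difference of two points of $E$ in at most $\gamma m$ ways, and that each flat of dimension at most $\alpha m$ contains fewer than $m/4$ points of $E$. Then $\abs{E-E}\geq m^2/112$.
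\end{lemma}

\begin{proof}
Choose a positive integer $J$ with $(1-(\alpha/2)^3)^{J/18}\leq 1/10$, and put $\beta=2/J$ and $\gamma=J^{-2}$.

For a vector $\sigma$, let $E_\sigma=E\cap(\sigma-E)$, and call $\sigma$ a \emph{popular sum} if $\abs{E_\sigma}\geq\beta m$. If $\sigma\neq\sigma'$, each $x\in E_\sigma\cap E_{\sigma'}$ gives a representation $\sigma-\sigma'=(\sigma-x)-(\sigma'-x)$, so $\abs{E_\sigma\cap E_{\sigma'}}\leq\gamma m$. For any collection of at most $J$ vectors $\sigma$, we therefore have
\[
\sum_\sigma\abs{E_\sigma}\leq m+\binom J2\gamma m<2m.
\]
As $J\beta=2$, there are fewer than $J$ popular sums, so this bound applies to all of them together.

Consider the solutions $(x,y,z,w)\in E^4$ of $x+y=z+w$. Call a solution \emph{ordinary} if its entries are distinct and $x+y$ is not popular. At most $4m^2$ solutions have a repeated entry, and at most $\sum_{\sigma\text{ popular}}\abs{E_\sigma}^2\leq 2m^2$ have a popular sum. So at most $6m^2$ solutions are not ordinary.

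Call $x\in E$ \emph{rich} if it is the first entry of at least $m$ ordinary solutions. We claim that fewer than $m/2$ points are rich. Fix a rich $x$, and consider the triples $(y,z,w)$ that complete it to an ordinary solution. A given point occurs as $y$ in at most $\beta m$ of them, and as each of $z$ and $w$ in at most $\gamma m\leq\beta m$ of them. So each triple meets at most $9\beta m$ triples, and we can greedily choose at least $1/(9\beta)=J/18$ pairwise disjoint ones.

Form a random set $T\subseteq E$ by keeping each point with probability $\alpha/2$. With probability at least $9/10$, one of the disjoint triples lies in $T$, and then $x=z+w-y$ lies in the affine span of $T$. By Markov's inequality, this span contains at least half of the rich points with probability at least $4/5$, and $\abs T\leq\alpha m$ with probability at least $1/2$. So some flat of dimension at most $\alpha m$ contains at least half of the rich points. By hypothesis, this proves the claim.

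The set $E_0$ of points that are not rich has size at least $m/2$ and contains at most $7m^2$ solutions. By the Cauchy--Schwarz inequality, $\abs{E_0-E_0}\geq(m/2)^4/(7m^2)=m^2/112$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sparse}}

Put $R=\log_2(8/\eta)$, let $\gamma$ be given by Lemma \ref{lem:sidon} with $\alpha=\eta/8$, and put $\gamma'=\gamma\eta/(16R)$.

We build a subspace $W$, starting from $W=0$, and we write $\pi$ for the quotient map by $W$. Whenever a nonzero vector of the quotient has more than $\gamma'k$ representations as a difference of points of $\pi(B)$, we add a lift of it to $W$. The pairs in these representations form disjoint paths, so this step decreases $\abs{\pi(B)}$ by more than $\gamma'k$. The process therefore stops with $\dim W\leq 1/\gamma'$, a bound that depends only on $\eta$.

Call the nonempty intersections of $B$ with cosets of $W$ its \emph{fibers}. At most $\eta k/4$ fibers have more than $4/\eta$ points. Together they lie in a flat of dimension at most $\eta k/4+\dim W$. By sparsity they contain at most $k/4+(\dim W+1)/\eta$ points, which is at most $k/2$ for large $k$.

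Hence there is a power of two $q\leq 4/\eta$ such that the fibers with size in $[q,2q)$ contain at least $k/(2R)$ points. Let $E\subseteq\pi(B)$ be the set of their images, and let $m=\abs E$. Then
\[
m\geq\frac{k}{4Rq}\geq\frac{\eta k}{16R}.
\]
Each nonzero difference in $E$ has at most $\gamma'k\leq\gamma m$ representations. Also, applying sparsity to the preimage of a flat of dimension at most $\eta m/8$ shows that this flat contains at most $m/8+(\dim W+1)/\eta$ points of $E$. This is less than $m/4$ for large $k$. So Lemma \ref{lem:sidon} gives
\[
\abs{E-E}\geq\frac{k^2}{1792R^2q^2}.
\]

For each element of $E-E$, choose two fibers $X$ and $Y$ over $E$ whose images have that difference. The resulting sets $X-Y$ lie in different cosets of $W$, so they are disjoint subsets of $B-B$.

\smallskip
\noindent\textbf{Case 1} ($q<s$). Each of these sets has at least $q$ elements, so $\abs{B-B}\geq k^2/(1792R^2s)$.

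\smallskip
\noindent\textbf{Case 2} ($q\geq s$). Now $\abs{X-X}\geq Kq$, so \eqref{eqn:triangle} gives $\abs{X-Y}\geq q\sqrt K$. Since $q\leq 4/\eta$, we get $\abs{B-B}\geq\eta\sqrt K\,k^2/(7168R^2)$.

\smallskip
In both cases the stated bound holds. \qed

\section{Adaptation to the integers}\label{sec:integers}

We encode grid points as digits in a base large enough to preserve the affine relations inside a progression.

\begin{lemma}\label{lem:digits}
Let $D$, $d$, $H$ be positive integers, let $\Delta$ be as in \eqref{eqn:delta}, and put $C=(D+1)!\,H^D$. If $N\geq C^d$, there is a set $A\subseteq\{1,\ldots,N\}$ with
\[
\abs A\geq d^{-\Delta}(2C)^{-d}N^{1-\Delta^2/d}
\]
that has at most $2\Delta^{D-1}$ elements in each $D$-dimensional progression of side $H$.
\end{lemma}

\begin{proof}
Put $L=\lfloor N^{1/d}/C\rfloor$ and $M=CL$. Let $S\subseteq G_L^d$ be the set from Theorem \ref{thm:main}, and let $A$ be its image under the map $x\mapsto 1+\sum_ax_aM^{a-1}$, which is injective on the grid. Then $A\subseteq\{1,\ldots,N\}$, and the size bound follows from $N^{1/d}/(2C)\leq L\leq N^{1/d}$.

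Fix a progression that meets $A$. For each element of the intersection, record a coefficient vector $b\in\{0,\ldots,H-1\}^D$ representing it, together with its preimage $x\in S$. Among the recorded coefficient vectors, choose an affine basis $b^{(0)},\ldots,b^{(t)}$ of their affine span, where $t\leq D$. Let $x^{(0)},\ldots,x^{(t)}$ be the corresponding points of $S$.

By Cramer's rule, each recorded $b$ satisfies
\[
q_0(b-b^{(0)})=\sum_{i=1}^tq_i(b^{(i)}-b^{(0)})
\]
for integers $q_0\neq 0$ and $q_1,\ldots,q_t$, all of absolute value at most $D!\,H^D$. The corresponding elements of $A$ satisfy the same relation. So the vector
\[
y=q_0(x-x^{(0)})-\sum_{i=1}^tq_i(x^{(i)}-x^{(0)})
\]
satisfies $\sum_ay_aM^{a-1}=0$. Its first nonzero entry, if it had one, would be divisible by $M$. But every entry has absolute value at most $C(L-1)<M$, so $y=0$. Thus all recorded points $x$ lie on a flat of dimension at most $D$, and there are at most $2\Delta^{D-1}$ of them.
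\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integers}]
For (1), take $d=2^r-1$, where $r$ is the least positive integer with $(2^{D+1}Dr)^2/(2^r-1)<\eps$. Then $\Delta=O_D(\log(1/\eps))$, and Lemma \ref{lem:digits} gives $\abs A\geq N^{1-\eps}$ for large $N$.

For (2), take $d=\lceil\sqrt{\log N}\rceil$ and $H=\lceil\log N\rceil$. Then $\Delta$ and $\log C$ are both $O_D(\log\log N)$. So $N\geq C^d$ for large $N$, and Lemma \ref{lem:digits} gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:systems}]
The integer solutions form a lattice of rank $D+1$ in which $(1,\ldots,1)$ is primitive. Extend this vector to a basis, and add multiples of it to the other $D$ basis vectors to make their entries nonnegative. If $H$ exceeds all these entries, then the entries of any integer solution lie in a $D$-dimensional progression of side $H$.

Apply Theorem \ref{thm:integers}(1) with $\eps=\exp(-c_Dk^{1/(D-1)})$. If $c_D$ is small enough in terms of $D$, the resulting set has fewer than $k$ elements in each such progression. It therefore contains no solution with distinct entries.
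\end{proof}

\end{document}
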